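\documentclass[12pt]{article}
\usepackage{a4}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}

\newcommand{\ord}{\operatorname{ord}}
\newcommand{\ac}{\operatorname{ac}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}
\newcommand{\num}[1]{\par\vspace{0.5cm}\noindent\textbf{#1}}
\newcommand{\head}[1]{\par\vspace{0.2cm}\noindent\textsl{#1}}

\begin{document}

\title{\textbf{Affine approximation and the smallest poles of Igusa's
$p$-adic zeta functions}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Consider an analytic function $f$ of $n>1$ variables over a $p$-adic
field with $q$ residue classes, and a character $\chi$ of the unit
group. Segers proved that every pole of Igusa's zeta function
$Z_{f,\chi}(s)$ has real part at least $-n/2$. We give a short proof of
this theorem. Replacing $f$ by its affine approximations on balls of one
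fixed radius bounds the denominators of the coefficients of
$(q-t)Z_{f,\chi}$, where $t=q^{-s}$. This series therefore converges
$p$-adically at every candidate pole with real part less than $-n/2$, so
no such candidate is a pole. All characters are treated at once, and
neither Hensel's lemma nor partial fractions are needed.
\end{abstract}

\section{Introduction}

\noindent\textbf{(1.1)} Throughout, $K$ is a finite extension of
$\mathbb{Q}_p$, with valuation ring $R$, maximal ideal $P=\pi R$ and a
residue field of $q$ elements. We write each $y\in K^{\times}$ as
$y=\pi^{\ord y}\ac y$, with $\ac y\in R^{\times}$, and we put
$\ord 0=+\infty$. The Haar measure $|dx|$ on $K^n$ gives volume $1$ to
$R^n$.

Fix a character $\chi:R^{\times}\to\mathbb{C}^{\times}$ of finite order
and an integer $e\geq1$ with $\chi(1+P^e)=\{1\}$. The values of $\chi$
are roots of unity, and $\mathbb{Z}[\chi]$ denotes the ring they
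generate. For $t=q^{-s}$ we define a multiplicative function $\omega$ on
$K$ by
\[
\omega(y)=\chi(\ac y)\,t^{\ord y}\quad(y\neq0),\qquad \omega(0)=0.
\]

\num{(1.2)} To a $K$-analytic function $f$ on a compact open set
$X\subset K^n$ one attaches Igusa's $p$-adic zeta function
\[
Z_{f,\chi}=\int_X\omega(f(x))\,|dx|,\qquad \mathrm{Re}(s)>0,
\]
which we write as $Z_{f,\chi}(s)$ or $Z_{f,\chi}(t)$ according to the
variable in use. Its continuation to all $s\in\mathbb{C}$ comes from
Igusa's rationality theorem (\cite{Igusapowers}, \cite{Igusabook}; see
also \cite[Section 2.2]{Segerssmallest}): \textsl{there are finitely many
pairs $(\nu_j,N_j)$ of positive integers such that}
\begin{equation}\label{igusa}
Z_{f,\chi}(t)\prod_j\bigl(1-q^{-\nu_j}t^{N_j}\bigr)\in\mathbb{C}[t,t^{-1}].
\end{equation}
This is the only result on zeta functions that our proofs use. We need
no information about the size of the $\nu_j$ and $N_j$.

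\num{(1.3)} Let $R\langle x\rangle$ be the ring of power series over $R$
in $x=(x_1,\ldots,x_n)$ whose coefficients tend to $0$. The zeta function
of such a series is always taken over $R^n$, and it is a power series in
$t$.

The general case reduces to this one as in \cite[(1.3)]{Segers}. Since
$X$ is compact and two balls are nested or disjoint, $X$ is a finite
disjoint union of balls $a+\pi^kR^n$ on each of which $f$ is given by a
convergent power series centred at $a$. On such a ball
$f(a+\pi^kx)=\pi^{m}g(x)$ with $m\in\mathbb{Z}$ and
$g\in R\langle x\rangle$, and the ball contributes
$q^{-nk}t^{m}Z_{g,\chi}(t)$ to the integral. Each pole of
$Z_{f,\chi}(s)$ is thus a pole of one of the $Z_{g,\chi}(s)$.

\num{(1.4)} Our subject is the theorem of Segers \cite[(3.5)]{Segers}
that, for $n>1$, all poles of $Z_{f,\chi}(s)$ satisfy
$\mathrm{Re}(s)\geq-n/2$. The case $n=2$ was classical, and he had
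settled $n=3$ by means of embedded resolutions in \cite{Segerssmallest}.

His proof has three parts. He first shows that the number of solutions
of $f\equiv u \bmod P^i$ is divisible by $q^{\lceil n(i-1)/2\rceil}$,
using Hensel's lemma together with either an induction or a partition
according to the order of the gradient. He then shows that a smaller pole
would contradict this divisibility along an arithmetic progression of
indices $i$, by a partial fraction decomposition and a study of the
coefficients of each term. Finally he handles characters by splitting the
zeta function along a basis of a cyclotomic field. Segers, Van Proeyen
and Veys \cite{SVV} carried the partition and the partial fractions over
to motivic zeta functions. We know of no other proof in arbitrary
dimension.

\num{(1.5)} The proof given here consists of (2.1), (2.2), (3.1) and
(3.2). It rests on the observation that $(q-t)Z_{f,\chi}(t)$ has no
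denominators at all when $f$ is an affine function over $R$, whatever its
gradient and whatever $\chi$. Any $f\in R\langle x\rangle$ is affine
modulo $P^{2r}$ on balls of volume $q^{-nr}$. So roughly the first $2r$
coefficients of $(q-t)Z_{f,\chi}(t)$ have denominator at most $q^{nr}$,
and this is where $n/2$ comes from. We prove this in the second section.
In the third section we evaluate the series $p$-adically at a candidate
pole. The divisibility theorem of Segers plays no role in this argument,
but we show in (2.3) that affine approximation gives it too.

\num{(1.6)} The idea that the smallest pole is governed by the powers of
$p$ in the coefficients is taken from \cite{Segerssmallest} and
\cite{Segers}. Reunbrouck \cite{Reunbrouck} has recently used the same
principle, phrased in terms of $p$-adic convergence, for subalgebra zeta
functions. Lemma 3.1 is classical. It is a local form of Fatou's lemma on
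rational series with integer coefficients, and the corresponding link
between divisibility and poles for varieties over finite fields appears
in \cite{Ax}. Linearizing at half the precision is the usual first step in
evaluating exponential sums modulo prime powers \cite[Section 12.3]{IK},
and Segers uses it at nearly critical points in the second proof of
\cite[(2.3)]{Segers}. The factor $q-t$ is familiar from the relation
between zeta functions and exponential sums \cite[Section 1.4]{Denef}.
What we add is the combination of these ingredients through Lemma 2.1
and Theorem 2.2.

\section{A theorem on the denominators of the coefficients}

\noindent\textbf{(2.1) Lemma.} \textsl{If $\ell\in R[x_1,\ldots,x_n]$ has
degree at most $1$, then}
\[
(q-t)Z_{\ell,\chi}(t)\in\mathbb{Z}[\chi][t].
\]

\head{Proof.} Put $a=\ell(0)$. The linear map $\ell-a$ sends $R^n$ onto an
ideal $I=cR$, possibly zero, and it carries $|dx|$ to the translation
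invariant probability measure on $I$. Hence $Z_{\ell,\chi}(t)$ is the mean
value of $\omega$ on $a+I$.

If $a\notin I$, then $a+I=aU$, where $U=1+a^{-1}I$ is a subgroup of
$1+P$. Multiplication by an element of $U$ preserves the measure on $U$,
so the mean value of the character $\chi$ on $U$ is $1$ or $0$. Thus
$Z_{\ell,\chi}(t)$ is $\omega(a)$ or $0$.

If $a\in I$, then $a+I=cR$. Summing over the sets $\pi^jR^{\times}$ gives
\[
Z_{\ell,\chi}(t)=\omega(c)\int_R\omega(y)\,|dy|
=\frac{\omega(c)}{1-t/q}\int_{R^{\times}}\chi(y)\,|dy|.
\]
The last integral is $1-1/q$ or $0$, so $(q-t)Z_{\ell,\chi}(t)$ is
$(q-1)\omega(c)$ or $0$. $\qquad\Box$

\num{(2.2) Theorem.} \textsl{Let $f\in R\langle x\rangle$ and write
$(q-t)Z_{f,\chi}(t)=\sum_{i\geq0}c_it^i$. Then}
\[
q^{nr}c_i\in\mathbb{Z}[\chi]\qquad\text{\textsl{for}}\quad
r=\lceil(i+e)/2\rceil.
\]

\head{Proof.} For $b,z\in R^n$, expanding each monomial of $f$ gives
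\begin{equation}\label{taylor}
f(b+\pi^rz)\equiv\ell_b(z):=f(b)+\pi^r\sum_{j=1}^n
\frac{\partial f}{\partial x_j}(b)\,z_j \mod P^{2r}.
\end{equation}
Now $2r\geq i+e$, and for $y\in R$ the class of $\omega(y)$ modulo
$t^{i+1}$ depends only on $y$ modulo $P^{i+e}$. Indeed, this residue class
tells us whether $\ord y\leq i$, and if so it determines $\ord y$ as well
as $\ac y$ modulo $P^e$. Letting $b$ run through representatives of
$R^n/\pi^rR^n$, we get the congruence of power series
\[
q^{nr}Z_{f,\chi}(t)=\sum_b\int_{R^n}\omega\bigl(f(b+\pi^rz)\bigr)\,|dz|
\equiv\sum_bZ_{\ell_b,\chi}(t)\mod t^{i+1}.
\]
Multiply by $q-t$, apply Lemma 2.1 and compare the coefficients of $t^i$.
$\qquad\Box$

\num{(2.3)} This paragraph is not used in the rest of the paper. It
recovers \cite[(2.3)]{Segers}, with the same exponent, from
(\ref{taylor}), which holds for every $r\geq0$.

\vspace{0.2cm}

\noindent\textbf{Proposition} (Segers)\textbf{.} \textsl{Let $n>1$,
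$f\in R\langle x\rangle$ and $u\in R$. For $i\geq1$, the number $M_i$ of
solutions of $f\equiv u\bmod P^i$ in $(R/P^i)^n$ is divisible by
$q^{\lceil n(i-1)/2\rceil}$.}

\head{Proof.} There is nothing to prove for $i=1$. Let $i\geq2$, assume
the result for $i-1$, and put $k=\lfloor i/2\rfloor$. The set
$Y_j=f^{-1}(u+P^j)$ has volume $q^{-nj}M_j$. Let $C\subset R^n$ be the set
where all first partial derivatives of $f$ lie in $P^k$; it is a union of
cosets of $\pi^kR^n$.

On a coset of $\pi^{i-k}R^n$ outside $C$, formula (\ref{taylor}) shows
that $f$ agrees modulo $P^i$ with an affine function whose values are
uniformly distributed on a coset of an ideal containing $P^{i-1}$. There
the volume of $Y_{i-1}$ is $q$ times that of $Y_i$. Hence
\[
M_i=q^{n-1}M_{i-1}+q^{ni}\vol(C\cap Y_i)-q^{ni-1}\vol(C\cap Y_{i-1}).
\]
By (\ref{taylor}) again, $C\cap Y_i$ is a union of cosets of
$\pi^{i-k}R^n$, and $C\cap Y_{i-1}$ is a union of cosets of $\pi^kR^n$.
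The three terms on the right are therefore divisible by the powers of $q$
with exponents
\[
n-1+\lceil n(i-2)/2\rceil,\qquad nk,\qquad n(i-k)-1.
\]
Since $n\geq2$, each of these integers is at least $n(i-1)/2$.
$\qquad\Box$

\section{The smallest poles and $p$-adic convergence}

\noindent\textbf{(3.1)} Let $\Qbar\subset\mathbb{C}$ be the field of
algebraic numbers. Choose an extension $v$ of the $p$-adic valuation to
$\Qbar$, scaled so that $v(q)=1$. Roots of unity have valuation $0$, so
$v\geq0$ on $\mathbb{Z}[\chi]$.

\vspace{0.2cm}

\noindent\textbf{Lemma.} \textsl{Suppose that $F\in\Qbar(t)$ has the
expansion $\sum_{i\geq0}c_it^i$ at the origin. If $t_0\in\Qbar$ and
$v(c_it_0^i)\to+\infty$, then $t_0$ is not a pole of $F$.}

\head{Proof.} Write $F=A/B$ with coprime $A,B\in\Qbar[t]$. The series
$\sum c_it_0^i$ converges in the completion of $\Qbar$ for $v$, so we may
substitute $t_0$ in the formal identity $B(t)\sum c_it^i=A(t)$. If
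$B(t_0)$ were $0$, then $A(t_0)$ would be $0$ as well, contradicting
coprimality. $\qquad\Box$

\num{(3.2) Theorem} (Segers)\textbf{.} \textsl{Suppose that $n>1$. For
every $K$-analytic function $f$ on a compact open subset of $K^n$ and every
character $\chi$ of $R^{\times}$, all poles of $Z_{f,\chi}(s)$ have real
part at least $-n/2$.}

\head{Proof.} By (1.3) we may take $f\in R\langle x\rangle$. Put
$F(t)=(q-t)Z_{f,\chi}(t)=\sum c_it^i$. Theorem 2.2 shows that the $c_i$
are algebraic and that
\[
v(c_i)\geq-\frac n2\,(i+e+1).
\]
The product in (\ref{igusa}) has rational coefficients, so
$F\in\Qbar(t)$.

Let $s_0$ be a pole of $Z_{f,\chi}(s)$ and put $t_0=q^{-s_0}$. By
(\ref{igusa}), $t_0^N=q^{\nu}$ for some positive integers $\nu$ and $N$.
Thus $t_0$ is algebraic. Taking first valuations and then complex absolute
values in this equation, we find
\[
v(t_0)=\nu/N=-\mathrm{Re}(s_0).
\]
Suppose that this number exceeds $n/2$. Then $v(t_0)>1=v(q)$, so
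$t_0\neq q$, and $t_0$ is a pole of $F$. On the other hand,
\[
v(c_it_0^i)\geq\Bigl(v(t_0)-\frac n2\Bigr)i-\frac n2\,(e+1)
\longrightarrow+\infty,
\]
which contradicts Lemma 3.1. $\qquad\Box$

\head{Remark.} (i) The hypothesis $n>1$ serves only to exclude $t_0=q$.
For $n=1$ the same proof shows that a pole $s_0$ with real part less than
$-1/2$ satisfies $q^{-s_0}=q$. Such a pole occurs for $f=x_1$ and trivial
$\chi$.
\\(ii) As noted in \cite[(1.6)]{Segers}, the value $-n/2$ is attained for
every $n>1$ by a nondegenerate quadratic form; see
\cite[Corollary 10.2.1]{Igusabook}.

\end{document}
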